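\documentclass[copyright,creativecommons]{eptcs}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Fault Tolerant Measurement Based Quantum Computation\\ on Fractal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\titlerunning{Fault Tolerant Measurement Based Quantum Computation on Fractal Lattices}
\def\authorrunning{}
\begin{document}
\maketitle

\begin{abstract}
We show that one-way quantum computation on fractal lattices can withstand noise. For self-similar planar lattices with the symmetry of the square there are just two cases. If the ramification is finite, the entanglement width is bounded and the graph states are not universal even without noise. If it is infinite, they are universal, with polynomial overhead, below a constant threshold for local stochastic noise. The second case includes every Sierpinski carpet, so fault tolerance is possible in dimensions $D$ arbitrarily close to one. On the thinnest carpets the temperature at which computational power is lost is of order $D-1$.
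\end{abstract}

\section{Introduction}

An ordered phase is of physical interest because it survives a little heat, and the same should be asked of a computational resource. Gefen, Mandelbrot and Aharony \cite{Gefen80} argued that a spin system on a fractal orders at positive temperature only if the ramification of the lattice is infinite, and order on the Sierpinski carpet was later proved \cite{Vezzani03}. Markham, Anders, Hajdu\v{s}ek and Vedral \cite{Markham10} carried this picture over to one-way quantum computation (1-way QC) \cite{Raussendorf01}. They showed that Sierpinski carpets are universal resources while the Sierpinski gasket is not, and from these examples suggested ramification as the deciding feature. Their proof of universality assumes perfect states and measurements. It draws a square grid over the carpet, and the edges of this grid are unprotected wires whose length grows with the holes.

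On ordinary lattices much is known about noise. Thresholds for 1-way QC go back to \cite{Raussendorf03,Nielsen05}, and thermal cluster states in three dimensions keep their long range entanglement and computational power \cite{Raussendorf05,Barrett09}. The closest recent work is that of Harley and K\"onig \cite{Harley26}, who, making rigorous a proposal of \cite{Perseguers08}, extract a distant Bell pair in one shot from a noisy state on a strip of the square lattice (see also \cite{Caha26}). Their construction unfolds a fault tolerant circuit along one axis of the lattice. A carpet is a poor host for this, since its holes occur at all scales and even oriented percolation has no transition on the standard carpet \cite{Shinoda03}. Fault tolerance on fractals has been obtained with topological codes in dimension $2+\epsilon$ \cite{Zhu22,Dua23}, but \cite{Zhu22} also shows that $\mathbb Z_N$ topological order cannot survive on fractals of dimension below two in the plane.

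In this work we prove a threshold theorem on planar fractals, down to dimension $1+\epsilon$. We also prove that ramification is the exact criterion, with or without noise, for all self-similar lattices with the symmetry of the square. The main step shows that any stabilizer state can be extracted from the noisy lattice by one round of Pauli measurements, at the price of a constant factor in the noise rate. We will see that dimension one is out of reach for any lattice, and that the critical temperature vanishes linearly as it is approached. The ingredients taken from the theory of fault tolerance are credited where they are used. What is new is a renormalisation step which fits them into the tiles of a fractal, and the classification which follows from it.

\section{The setting: Ramification and Noisy Measurement Based Quantum Computation}

We first fix the lattices. A \emph{generator} is a nonempty set $S\subseteq\{0,\dots,b-1\}^2$, $b\ge2$, invariant under the eight symmetries of the square. The lattice $G_n$ has sites $\sum_{i<n}b^is_i$ with $s_i\in S$, and edges between sites at distance one. It has $|G_n|=|S|^n$ sites and dimension $D=\ln|S|/\ln b$. Its graph state is $|G_n\rangle$. The Sierpinski carpets of \cite{Markham10} come from removing a central $l\times l$ square, with $b-l\ge2$. The \emph{thinnest} carpets have $l=b-2$ and
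\begin{equation}\label{eq:dim}
D=1+\frac{\ln(4-4/b)}{\ln b}.
\end{equation}

The lattice $G_{n+m}$ is a union of translates of $G_n$, called \emph{$n$-tiles}, one for each site of $G_m$. We will often \emph{fold} the plane along the borders of these tiles, as in the analysis of diffusion on carpets \cite{Barlow99}. By symmetry, folding maps each tile isomorphically onto $G_n$. It maps two neighbouring sites in different tiles to the same site.

A horizontal \emph{crossing} of $G_n$ is a path from its left side to its right side, and vertical crossings are defined likewise. The \emph{ramification} $R_n$ is the least number of sites which meet all horizontal crossings. By Menger's theorem it is also the largest number of disjoint horizontal crossings. We call the ramification infinite if $R_n$ is unbounded.

\begin{lemma}\label{lem:ram}
$R_{n+m}\ge R_nR_m$. Hence either $R_n\le1$ for all $n$, or $R_{im_0}\ge2^i$ for some $m_0$ and all $i$.
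\end{lemma}
\begin{proof}
Take $R_m$ disjoint crossings of $G_m$ and view them as chains of $n$-tiles. Given fewer than $R_nR_m$ sites, some chain contains fewer than $R_n$ of them. Fold these onto $G_n$. They are avoided by a horizontal and a vertical crossing of $G_n$, which intersect by planarity. The union of the two is connected and touches all four sides. Its preimage in the chain is therefore connected, and contains a crossing of $G_{n+m}$ avoiding the given sites.
\end{proof}

Every Sierpinski carpet has $R_1\ge2$, since its top and bottom rows are crossings.

Next we fix the noise. A random set $F$ of sites is \emph{local stochastic at rate $p$} if $\Pr[A\subseteq F]\le p^{|A|}$ for every set $A$. Under \emph{noise of rate $p$}, the qubits of such a set, and the outcomes reported for them, are controlled by an adversary. Classical processing is perfect. One example is the thermal state of
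\begin{equation}\label{eq:ham}
H=-\sum_vX_v\prod_{u\sim v}Z_u
\end{equation}
at temperature $T$, which is $|G_n\rangle$ with independent $Z$ errors of probability $p=1/(1+e^{2/T})$. Faults in the constant depth circuit preparing $|G_n\rangle$ spread to boundedly many sites, so they too give noise of this kind (compare \cite{Bravyi20}).

Finally we need a language for Pauli measurements which does not single out a direction of time. Throughout, nonzero scalars are ignored. A \emph{network} is a collection of stabilizer states, its \emph{nodes}, whose qubits are called \emph{legs}. Some legs are paired into \emph{links} and the rest are open. A \emph{frame} assigns to each node a Pauli operator on its legs. The \emph{value} of a frame is the vector on the open legs obtained by applying these operators and contracting each link with $\langle00|+\langle11|$. A frame is \emph{admissible} if its value is nonzero.

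Contracting the links in a frame amounts to selecting an outcome of Bell measurements on a stabilizer state. The stabilizer formalism \cite{Gottesman97} therefore shows that admissible frames exist, that their values are stabilizer states differing by Pauli operators, and that these can be computed in polynomial time. If the values are Pauli operators applied to $\Phi$, we say that the network \emph{realises} $\Phi$.

A graph state is itself a network. Each site holds a \emph{copy tensor} $|0\dots0\rangle+|1\dots1\rangle$, with one physical leg and one leg per edge. Each edge carries a Hadamard, which we absorb into one of its ends. A \emph{pattern} on $G_n$ declares some sites \emph{active}, and some of these \emph{outputs}. Inactive sites are measured in $Z$, outputs are left alone, and every other site is measured in a specified basis $X$ or $Y$. What remains is a network on the subgraph induced by the active sites.

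The outcomes determine a frame of this network, the \emph{record}. An outcome $-1$ at an active site puts a $Z$ on its copy tensor, and at an inactive site it puts a $Z$ on the copy tensor of each active neighbour. In the presence of Pauli errors the outputs hold the value of a possibly different admissible frame, the \emph{true frame}. An error at an active site makes the two frames differ at most at that site. An error at an inactive site makes them differ at most at its active neighbours.

\section{Computing on Noisy Fractal Lattices}

We can now state the classification. As in \cite{Markham10}, $E_{wd}$ is the entanglement width \cite{VandenNest06}.

\begin{theorem}\label{thm:main}
Let $S$ be any generator.
\begin{enumerate}
\item[(i)] If the ramification is finite, then $E_{wd}(|G_n\rangle)\le32b^2$ for all $n$. The states are not a universal resource, and 1-way QC on them can be simulated classically in polynomial time.
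\item[(ii)] If the ramification is infinite, there is $p_0>0$ with the following property. For any Clifford+$T$ circuit of size $s$ and any $\varepsilon>0$, adaptive single qubit measurements on $|G_n\rangle$ sample the output of the circuit to within $\varepsilon$ in total variation, under any noise of rate $p\le p_0$. The number of qubits and the classical running time are polynomial in $s$ and $\log(1/\varepsilon)$.
\end{enumerate}
\end{theorem}

Part (ii) rests on the following statement about unencoded output qubits.

\begin{theorem}\label{thm:extract}
If the ramification is infinite, there is a constant $a=a(S)$ with the following property. For every stabilizer state $\psi$ on $q$ qubits there are a lattice $G_n$ of size polynomial in $q$, a pattern on it with $q$ outputs, and a Pauli correction depending on the outcomes, all computable in polynomial time. Under noise of rate $p\le1/(2a^2)$, and given the faulty set $F$, the corrected output is a mixture of states $K\psi$, where the operators $K$ act only on a set $O$ of outputs. The set $O$ is determined by $F$, contains all faulty outputs, and is local stochastic at rate $4a^2p$.
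\end{theorem}

We treat the lattices which fail first, then those which succeed, and then return to the role of dimension.

\paragraph{Finite ramification.}
A \emph{bramble} is a family of nonempty connected sets of sites, any two of which intersect or are joined by an edge. A graph of treewidth at least $w$ has a bramble such that any $w$ sites are avoided by some member \cite{Seymour93}. The entanglement width of a graph state is the rank width of the graph \cite{VandenNest06}, which is at most the treewidth plus one \cite{Oum08}. Bounded entanglement width rules out universality \cite{VandenNest06} and allows efficient simulation \cite{VandenNest07}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:ram}, each $G_j$ has a set of at most two sites meeting all horizontal and all vertical crossings. Let $W_j$ be its preimage in $G_n$ under folding. A path spanning the full width of a column of $j$-tiles folds to a crossing of $G_j$, so it meets $W_j$. The same holds for rows. Thus a connected set avoiding $W_j$ spans no row or column of $j$-tiles, and lies in a $2\times2$ block of them.

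Suppose that the treewidth of $G_n$ is at least $32b^2$, and take the corresponding bramble. Suppose that a member $B$ lies in a $2\times2$ block of $(j+1)$-tiles, as is trivially the case for $j+1=n$. The concentric $4\times4$ block contains at most $32b^2$ sites of $W_j$, so some member $B'$ avoids these. Since $B'$ touches $B$, it could leave the larger block only by spanning a row or column of $j$-tiles inside that block, which is impossible. So $B'$ avoids all of $W_j$ and lies in a $2\times2$ block of $j$-tiles. Descending to $j=0$ gives a member avoiding $W_0$. But $W_0$ contains every site.
\end{proof}

\paragraph{Drawing a network in a tile.}
For the positive result we show that a tile with enough crossings can hold any given network. The first step straightens the crossings, by a rerouting argument of the kind used for planar grid minors \cite{Robertson94}.

\begin{lemma}\label{lem:grid}
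If $R_m\ge k+2$, then $G_m$ has disjoint horizontal crossings $P_1,\dots,P_k$ and disjoint vertical crossings $Q_1,\dots,Q_k$, numbered upwards and rightwards, such that every $P_i\cap Q_j$ is a single path. They meet the boundary of the square only at their $4k$ distinct ends.
\end{lemma}
\begin{proof}
Take $k+2$ disjoint crossings in each direction, trim each to meet its two sides only at its ends, and discard the two outermost in each direction. The boundary condition now holds, and it is preserved by rerouting within the union of the paths.

An \emph{excursion} from $P_i$ is a subpath $L$ of some $Q_j$ with ends $u,v$ on $P_i$, and with no edge or inner site on $P_i$. There are two cases in which we can reroute.
\begin{itemize}
\item If $L$ meets no other horizontal crossing, replace the segment $P_i[u,v]$ by $L$. The segment has an edge in no vertical crossing, since otherwise $Q_j$ would contain a cycle. This edge leaves the union.
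\item If $P_i[u,v]$ meets no other vertical crossing, delete the first edge of $L$ from $Q_j$ and reconnect $Q_j$ along $P_i[u,v]$. The deleted edge leaves the union.
\end{itemize}
Repeat until neither move applies.

Suppose there is still an excursion $L$ above some $P_i$, and take $i$ least. Another vertical crossing $Q'$ meets $P_i[u,v]$, at $w$ say. Now $Q'$ has no excursion below $P_i$. Such an excursion would have to reach $P_{i-1}$, and then $Q'$, which starts at the bottom, would contain an excursion above $P_{i-1}$. So $Q'$ runs from $w$ to the top while staying on or above $P_i$. In that region $L$ separates $w$ from the top, and $Q'$ is disjoint from $L$, a contradiction. Excursions below are excluded symmetrically. Hence each $P_i\cap Q_j$ is a path.
\end{proof}

\begin{lemma}\label{lem:layout}
Let $\mathcal M$ be a network whose open legs are either outputs or assigned to sides of a square, each side receiving either no legs or legs numbered $1,\dots,r$. If $R_m$ exceeds a fixed polynomial in the number of legs of $\mathcal M$, there is a pattern on $G_m$, computable in time polynomial in $|G_m|$, with these properties.
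\begin{enumerate}
\item[(a)] Its active sites on the boundary are \emph{ports}, one for each side leg. A port is not a corner and has an open leg pointing out of the tile, with or without a Hadamard as prescribed. Its position depends only on $G_m$, the side and the number of the leg.
\item[(b)] Each admissible frame of the pattern can be assigned an admissible frame of $\mathcal M$ with the same value, so that frames differing at $s$ sites are assigned frames differing at no more than $2s$ nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A planar network.} Every stabilizer state is a graph state up to single qubit Cliffords \cite{VandenNest04}, and a large copy tensor is a tree of small ones. So we can expand each node of $\mathcal M$ into copy tensors with at most three legs, joined by wires carrying single qubit Cliffords. Draw the result on a square grid, reserving a few rows and columns for each wire, so that wires meet only in pairs and transversally. Leg $i$ of a side ends on the $i$th grid line of that side, and nothing else touches the boundary. Magnify the drawing, and replace each meeting of wires by a swap made of three CNOT gates, which is a planar network of six copy tensors.

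We obtain a plane graph $J$ of degree at most three. Its vertices are copy tensors or leaves marking open legs, and its edges carry Cliffords. Magnify by a further factor of $20$. The drawing fits in a grid $\{0,\dots,k\}^2$ of polynomial size, where we can take $k\le R_m-2$ to depend on $G_m$ alone.

\emph{Lifting the drawing.} Fix crossings as in Lemma \ref{lem:grid}, once and for all for $G_m$. Give a site the coordinates $(i,j)$ if it is on or above exactly $i$ of the horizontal crossings, and on or to the right of exactly $j$ of the vertical ones. Each coordinate changes by at most one along an edge of the square lattice. By Lemma \ref{lem:grid}, the second coordinate is monotone along every $P_i$ and the first along every $Q_j$.

Let $C_{ij}$ be the set of sites of $P_i\cup Q_j$ with coordinates $(i,j)$, where $P_0=Q_0=\emptyset$. These sets are connected. Consecutive sets along a crossing are adjacent, and two sets are not adjacent if their indices differ by two or more in some coordinate.

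For a vertex $u$ of $J$, let $B_u$ be the union of the $C_{ij}$ over points of the drawing within distance two of $u$. For an edge $e=uv$, let $A_e$ be the union over the remaining points of $e$. All these sets are connected, and the only adjacencies among them are between $A_e$ and $B_u$ with $u\in e$. In $A_e$ take a shortest path $x_1,\dots,x_h$ from a neighbour of $B_u$ to a neighbour of $B_v$. It is induced, only its ends are adjacent to $B_u$ or $B_v$, and $h\ge14$.

It remains to join these paths at each $u$. Consider the graph induced by $B_u$ and the two nearest sites $x_1,x_2$ of each arriving path. It is connected, and each $x_2$ has degree one in it.
\begin{itemize}
\item If two paths arrive, join their sites $x_2$ by a shortest path.
\item If three arrive, join two of them by a shortest path $L$. Run a shortest path from the third to a site $w\notin L$ adjacent to $L$. If $w$ has several neighbours on $L$, reroute $L$ through $w$ between the first and last of them. These two are not adjacent, as the lattice has no triangles. Either way we get an induced tree with one branch point.
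\item At a leaf for a side leg, take a shortest path from $x_2$ to the end of the crossing contained in $B_u$. This end is the port. At any other leaf, stop at $x_1$.
\end{itemize}
The chosen sites induce a subdivision of $J$, with at least three inner sites on each edge. We declare them active, and (a) holds.

\emph{The bases.} Measure the vertices of $J$ in $X$, except for the outputs. This leaves their copy tensors. An inner site of an edge, measured in $X$ or $Y$, contributes $\mathsf H$ or $\mathsf H\sqrt Z$ up to Paulis, where $\mathsf H$ is the Hadamard gate. Modulo Paulis the single qubit Cliffords form the symmetric group on three letters, in which these are a transposition and a $3$-cycle. Their products of length three exhaust the group. So the bases can be chosen to give every edge of $J$ the Clifford we need, allowing for any Hadamard at a port.

For (b), divide the active sites into groups, each realising a copy tensor of the expanded network, a piece of wire, or a swap. In an admissible frame each group yields its intended tensor times a Pauli operator, which we fix as a function of the frame on that group. Push each Pauli on a wire to a fixed copy tensor at an end of that wire. In the same way, the copy tensors and wires expanding one node of $\mathcal M$ then yield that node times a Pauli operator. A change at one site affects one group, hence at most two copy tensors, hence at most two nodes.
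\end{proof}

\paragraph{Protecting one node.}
Let $V$ be the encoding isometry of four concatenated levels of the Steane code, of length $r=7^4$ and distance $81$. It comes from a binary code $\mathcal C$ with $\mathcal C^\perp=\mathcal C\cup(\mathbf1+\mathcal C)$, whose words have even weight, while the words of $\mathbf1+\mathcal C$ have odd weight at least $81$. The matrix $V$ is real. For $h\in\mathbf1+\mathcal C$, applying $X$, $Y$ or $Z$ to all the qubits in $h$ gives the corresponding logical operator up to sign.

Any set $U$ of at most $80$ positions is avoided by some $h\in\mathbf1+\mathcal C$. Indeed, the words of $\mathcal C^\perp$ supported in $U$ lie in $\mathcal C$ and so are orthogonal to $\mathbf1$. By duality, $\mathbf1$ agrees on $U$ with a word of $\mathcal C$.

Given a stabilizer state $\Phi$ on $\ell$ qubits, define a network $\mathcal M(\Phi)$ as follows. Its nodes are $r$ copies of $\Phi$ and $\ell$ \emph{decoders} $|0\rangle\otimes V|0\rangle+|1\rangle\otimes V|1\rangle$. The $r$ encoded legs of decoder $i$ are linked to the $i$th legs of the copies, and its first leg is open. This is the known method of distilling a stabilizer state with a code acting across copies \cite{Lai17,Nguyen24}. We need the following property of it.

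\begin{lemma}\label{lem:distil}
$\mathcal M(\Phi)$ realises $\Phi$. If two admissible frames differ at no more than $16$ nodes, their values differ by a Pauli operator of weight at most $16$.
\end{lemma}
\begin{proof}
Let $\sigma=\pm\bigotimes_i\sigma_i$ stabilize $\Phi$, and let $h\in\mathbf1+\mathcal C$. Apply $\sigma$ to each copy in $h$. On decoder $i$, apply $\sigma_i$ to the open leg and to the legs in $h$. Each of these operators fixes its node up to sign, and together they act on each link by a sign. Hence the value of any admissible frame is an eigenvector of $\sigma$, which proves the first claim. Moreover, the eigenvalue depends only on the frame at the copies in $h$ and at the decoders with $\sigma_i\ne1$.

Given the two frames, choose $h$ avoiding the copies where they differ, and let $I$ be the set of decoders where they differ. The Pauli operator relating the two values commutes with every stabilizer of $\Phi$ supported outside $I$. By symplectic duality it is a stabilizer of $\Phi$ times an operator supported on $I$.
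\end{proof}

\paragraph{Renormalisation.}
We now show that a noisy lattice simulates a coarser lattice with less noise. Links are decoded as in Knill's teleported error correction \cite{Knill05}, and the counting is that of concatenated threshold proofs \cite{Aliferis06}. For unencoded outputs in the circuit model compare \cite{Christandl24,Harley26}.

\begin{proof}[Proof of Theorem \ref{thm:extract}]
\emph{The pattern.} An active site $v$ of any pattern holds a stabilizer state on at most four linked legs and at most one output leg. Let $\Phi_v$ be this state with $V$ applied to each linked leg. There are finitely many possibilities for $\Phi_v$. By Lemma \ref{lem:ram} we can therefore fix $m$ so that Lemma \ref{lem:layout} applies to every $\mathcal M(\Phi_v)$. Put $a=|G_m|$.

Choose $m^*=O(\log q)$ so that Lemma \ref{lem:layout} applies to the network consisting of $\psi$ alone. Choose $t\ge1$ least with $2^t\ge\max(q,\log_2|G_{m^*}|)$. Let $\mathcal N_t$ be the pattern on $G_{m^*}$ realising $\psi$.

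Given $\mathcal N_{j+1}$, define a pattern $\mathcal N_j$ on the lattice which is $m$ generations larger, by replacing each site with an $m$-tile. Inactive sites become inactive tiles. The tile of an active site $v$ receives the pattern for $\mathcal M(\Phi_v)$, pulled back by folding, with $r$ ports on each side where $v$ has a link. Neighbouring tiles are mirror images, so by Lemma \ref{lem:layout}(a) their ports face one another in the right order. The ports give the only links between tiles, and no active site has an inactive neighbour in another tile.

The physical pattern is $\mathcal N_0$. It lives on $G_n$ with $n=m^*+tm=O(\log q)$, so its size is polynomial in $q$.

\emph{The decoder.} From a record for $\mathcal N_j$ we compute a record for $\mathcal N_{j+1}$. In the tile of each active site $v$, find an admissible frame of that tile which differs from the record at the fewest sites. This is a search of constant size. Write its value as $\hat A_v\Phi_v$, with $\hat A_v$ a Pauli operator.

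For a link $uv$, multiply the parts of $\hat A_u$ and $\hat A_v$ on the corresponding blocks of $r$ legs. Find a nearest Pauli operator which commutes with the stabilizer of the code, and record its logical action at a fixed end of the link. The part of $\hat A_v$ on an output leg is recorded unchanged. At level $t$, if the record is admissible, apply the Pauli correction which turns its value into $\psi$.

\emph{Correctness.} First suppose that the error on $F$ is a Pauli operator. Call a site of level $0$ \emph{bad} if it is in $F$, and a site of level $j+1$ bad if its tile contains at least two bad sites of level $j$. Call an output \emph{spoiled} if, for some $j<t$, the tile of level $j$ sites containing it has any bad site.

We claim that at each level $j\ge1$ the output state is a Pauli operator on spoiled outputs applied to the value of an admissible frame of $\mathcal N_j$, and that this true frame differs from the record only at bad sites. At level $0$ the same holds, except that each bad site may cause differences at up to four sites, all in its own tile.

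Consider the step from $j$ to $j+1$. The true frame is admissible in each tile, so the tile of $v$ has value $E_v\hat A_v\Phi_v$ for some Pauli operator $E_v$. If the tile has no bad site, we can take $E_v=1$. If it has one, the record is within four sites of the true frame, so the decoder's frame is within eight. Lemmas \ref{lem:layout}(b) and \ref{lem:distil} then let us take $E_v$ of weight at most $16$.

Contracting the $r$ links between the tiles of $u$ and $v$ gives $V^{\mathsf T}AV$, where $A$ is the product of the parts of $E_u\hat A_u$ and $E_v\hat A_v$ on these legs. Since the total value is nonzero, $A$ commutes with the stabilizer of the code, and $V^{\mathsf T}AV$ is its logical action. If neither $u$ nor $v$ is bad, $A$ is within weight $32$ of the decoder's product. It is then within weight $64<81$ of the operator the decoder chose, and so has the same logical action. Otherwise we assign the discrepancy to a bad end of the link. Finally, $E_v$ acts on an output leg only if that output is spoiled. This proves the claim.

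Let $O$ be the set of spoiled outputs if no site of level $t$ is bad, and the set of all outputs otherwise. In both cases the corrected state is $\psi$ up to a Pauli operator on $O$. For general noise, fix $F$ and the reported outcomes, and expand each Kraus operator in Pauli operators on $F$. The correction and the set $O$ are the same for all terms, so the result is $K\psi$ with $K$ acting on $O$.

\emph{Probabilities.} A bad site of level $j$ has a \emph{witness}, a set of $2^j$ faulty qubits below it which already makes it bad. The number $w_j$ of possible witnesses satisfies $w_0=1$ and $w_{j+1}\le a^2w_j^2$. Hence
\begin{equation}
w_j\,p^{2^j}\le a^{-2}(a^2p)^{2^j}.
\end{equation}
The sum of $p^{|W|}$ over all witnesses $W$ which could spoil a given output is then at most $\sum_ja^{-1}(a^2p)^{2^j}\le2ap$. Different outputs belong to different sites of level $t$, so their witnesses are disjoint. A set $I$ of outputs is thus entirely spoiled with probability at most $(2ap)^{|I|}$.

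Some site of level $t$ is bad with probability at most
\[
|G_{m^*}|\,(a^2p)^{2^t}\le(2a^2p)^{2^t}\le(2a^2p)^q.
\]
Adding the two bounds gives $\Pr[I\subseteq O]\le(4a^2p)^{|I|}$ for every nonempty $I$.
\end{proof}

The proof works for any larger $t$ as well. Taking $\psi$ to be a Bell pair, we get fidelity at least $1-8a^2p$ between two qubits whose distance is a constant fraction of the side of the lattice. So the robust long range entanglement found in two dimensions in \cite{Harley26} is already present on every carpet.

\paragraph{Universality.}
To compute, we extract an encoded resource state whose logical measurements can all be made qubit by qubit. This use of the $15$ qubit code \cite{Knill96} is known, see for example \cite{Fujii16}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The circuit can be run on a brickwork graph state $\phi$ with $s'=\mathrm{poly}(s)$ qubits, by adaptive measurements in bases $|0\rangle\pm e^{i\theta}|1\rangle$ with $\theta$ a multiple of $\pi/4$ \cite{Broadbent09}. In the $[[15,1,3]]$ code, the logical zero and one are sums of words of weight $0$ and $-1$ modulo $8$ respectively. Measuring all $15$ qubits at angle $-\theta$ therefore gives a word of the Hamming code, whose parity is the logical outcome at angle $\theta$.

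Let $\mathcal E$ encode each qubit of $\phi$ in $h$ concatenated levels of this code. Then $\psi=\mathcal E\phi$ is a stabilizer state, and we extract it by Theorem \ref{thm:extract}. We absorb the Pauli correction into the later measurement bases. Each block is measured qubit by qubit and decoded level by level, correcting one error in each Hamming word.

Call a qubit bad if it is in $O$, and a block at any level bad if at least two of its $15$ parts are. Put
\begin{equation}\label{eq:p0}
p_0=\frac1{840a^2}.
\end{equation}
For $p\le p_0$, counting witnesses as before shows that a whole block is bad with probability at most $(105\cdot4a^2p)^{2^h}\le2^{-2^h}$. Choose $h$ least with $2^h\ge\log_2(s'/\varepsilon)$. Then $q=15^hs'$ is polynomial in $s$ and $\log(1/\varepsilon)$, and with probability at least $1-\varepsilon$ no whole block is bad.

In that event each decoded value is a function of the outcomes outside $O$. Any sequence of decoded values thus corresponds to a projector $\tilde\Pi$ acting outside $O$, with $\tilde\Pi\mathcal E=\mathcal E\Pi$, where $\Pi$ is the ideal projector for that sequence. Also $O$ is a correctable set of erasures, so $\mathcal E^\dagger K^\dagger K\mathcal E=c_K\cdot1$ for every $K$ acting on $O$ \cite{Knill97}. Hence
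\[
\|\tilde\Pi K\mathcal E\phi\|^2=\|K\mathcal E\Pi\phi\|^2=c_K\|\Pi\phi\|^2,
\]
and the decoded values have exactly the ideal distribution.
\end{proof}

The threshold passes to any graphs of polynomial size and degree at most $\Delta$ which contain the $G_n$ as induced subgraphs. We measure the extra sites in $Z$ and charge their faults to their neighbours, which gives noise of rate at most $(\Delta+1)p^{1/\Delta}$. This covers carpets with qubits on the corners of the small squares, carpets with any arrangement of interior holes, and the Menger sponge.

\paragraph{Dimension and temperature.}
By (\ref{eq:dim}), we have fault tolerant resources with $D$ arbitrarily close to one. Dimension one itself cannot be reached by any lattice, even without noise, as a standard separator argument shows (compare \cite{Benjamini12}).

Suppose that all balls of radius $\rho\ge1$ have at most $C\rho^{1+\delta}$ sites. In a subgraph with $N$ sites, $N$ large, take the largest integer $\rho$ with $C(2\rho)^{1+\delta}\le N/2$. While some component has more than $N/2$ sites, delete the smallest of the spheres of radii $\rho+1,\dots,2\rho$ about one of its sites. Each deletion costs at most $N/2\rho$ sites and splits off between $\rho$ and $N/2$ sites. So $N^2/2\rho^2=O(N^{2\delta})$ deletions suffice, and recursion bounds the treewidth by $O(N^{2\delta})$. If this holds for every $\delta>0$, the entanglement width is $N^{o(1)}$. An $s\times s$ cluster state has entanglement width $s-1$ \cite{Jelinek10}, and local measurements cannot increase this quantity \cite{VandenNest06}. So the cluster state cannot be obtained with polynomial overhead.

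We can also say how fast robustness is lost on the way to this limit.

\begin{theorem}\label{thm:temp}
There are absolute constants $c_1,c_2>0$ such that the following holds for the thinnest carpets with $b\ge9$. For $T\le c_1(D-1)$, the thermal states of (\ref{eq:ham}) are universal in the sense of Theorem \ref{thm:main}(ii). For $T\ge c_2(D-1)$, 1-way QC on them can be simulated classically to error $\varepsilon$, in time polynomial in $N=|G_n|$ and $1/\varepsilon$ for fixed $b$.
\end{theorem}
\begin{proof}
By (\ref{eq:dim}), $D-1$ lies between $1/\ln b$ and $2/\ln b$. All these carpets have $R_m\ge2^m$, so $m$ in the proof of Theorem \ref{thm:extract} can be chosen independently of $b$, and $a=(4b-4)^m$. Since $p\le e^{-2/T}$, the threshold (\ref{eq:p0}) is met when $2/T\ge\ln840+2m\ln(4b-4)$. This gives $c_1$.

For high temperature we use percolation, as in \cite{Browne08}. If $T\ge8/\ln b$ then $p\ge b^{-1/2}$. A $Z$ error of probability $p$ is the same as complete dephasing with probability $2p$. Dephasing a site deletes it from the graph, leaving a random bit there and the corresponding $Z$ operators on its neighbours.

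Every site of the carpet has a coordinate equal to $0$ or $-1$ modulo $b$. The carpet is therefore contained in a square array of $2\times2$ junctions, joined by ladders with $b-2$ rungs. A ladder is cut if both sites of some rung are deleted. So the ladders survive independently, each with probability at most $(1-4p^2)^{b-2}<1/4$. The clusters of junctions are dominated by a subcritical branching process, and their sizes have exponential tails. Except with probability $\varepsilon$, every component then has $O(b\log(N/\varepsilon))$ qubits. We sample the deletions and simulate each component directly.
\end{proof}

\section{Conclusions}

For self-similar planar lattices with the symmetry of the square, the criterion suggested in \cite{Markham10} is exact, and it decides more than was asked of it. Finite ramification gives bounded entanglement width, while infinite ramification gives a resource which remains universal at positive temperature. No lattice in this class is universal yet without a threshold. Dimension limits how much noise can be borne, and on the thinnest carpets the critical temperature is of order $D-1$. This holds in planar fractals where $\mathbb Z_N$ topological codes fail, because the redundancy is arranged scale by scale around the holes.

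Several questions remain. Our threshold is extremely small and our polynomials have large degree, and we have not tried to optimise either. Theorem \ref{thm:temp} locates the change in computational power up to a constant factor, but does not show that it happens at a single temperature. We have also not classified generators without symmetry, or general generators in three dimensions, where folding or planarity is unavailable. It would be interesting to know whether universality and fault tolerance still go together there.

\end{document}
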